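\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[left=3cm,right=3cm,bottom=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Deterministic sets with small star discrepancy]{Deterministic constructions of sets with small star discrepancy and size linear in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

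\begin{abstract}
The star discrepancy of a point set in $[0,1)^d$ is the largest error with which it estimates the volume of a box anchored at the origin. Heinrich, Novak, Wasilkowski and Wo\'zniakowski proved in 2001 that the number of points needed for star discrepancy $\eps$ is linear in $d$. Their proof is probabilistic, and its known derandomizations take time exponential in $d$.

We attain the linear dependence deterministically and in time polynomial in $d$. Our first algorithm outputs $O(d\,\eps^{-3}\log^4(1/\eps))$ points. It runs in time polynomial in $d$ and $1/\eps$, after a precomputation that is independent of $d$ but exponential in $1/\eps$, up to logarithms. The second algorithm outputs $d\,\eps^{-O(\log\log(1/\eps))}$ points in time polynomial in this bound. In particular, one can compute in time polynomial in $N$ a set of $N$ points whose star discrepancy tends to zero whenever $N/d\to\infty$. This condition is also necessary.
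\end{abstract}
\maketitle

\section{Introduction and Results}

Let $P$ be a finite point set in $[0,1)^d$. Points may repeat and are counted with multiplicity. For $b\in[0,1]^d$ we write $[0,b)=[0,b_1)\times\dots\times[0,b_d)$ and
\[
\Delta_P(b):=\frac{\#\bigl(P\cap[0,b)\bigr)}{\#P}-\prod_{i=1}^d b_i .
\]
The \emph{star discrepancy} of $P$ and the \emph{inverse of the star discrepancy} are
\[
D^*(P):=\sup_{b\in[0,1]^d}|\Delta_P(b)|,
\qquad
N^*(\eps,d):=\min\bigl\{\#P\colon D^*(P)\le\eps\bigr\}.
\]
By the Koksma--Hlawka inequality, the average of a function over $P$ differs from its integral by at most $D^*(P)$ times its variation. Thus $N^*(\eps,d)$ governs the cost of quasi-Monte Carlo integration in high dimension, see~\cite{NW}.

There are absolute constants $c,C,\eps_0>0$ such that
\begin{equation}\label{eq:known}
c\,\frac{d}{\eps}\;\le\;N^*(\eps,d)\;\le\;C\,\frac{d}{\eps^2},
\qquad 0<\eps\le\eps_0 .
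\end{equation}
The upper bound and the linearity in $d$ are due to Heinrich, Novak, Wasilkowski and Wo\'zniakowski~\cite{HNWW}. The lower bound in this form is due to Hinrichs~\cite{Hi}. Recently, Dick~\cite{Di} showed that the exponent $2$ cannot be lowered, even at the price of a higher power of $d$.

The upper bound in~\eqref{eq:known} is proved with random points, and it has been a long-standing problem to construct comparable sets, see~\cite[Section~3.1.5]{NW}. It does not help to sample and then test, since computing the star discrepancy is NP-hard~\cite{GSW}. The derandomizations in~\cite{DGS,DGW} give sets of size linear in $d$, but in time exponential in $d$. The recent papers~\cite{DP,DD,Su} reduce the amount of randomness without removing it, and \cite{DP} names the explicit attainment of the linear dependence as an open problem.

For the dispersion, i.e., the volume of the largest empty box, Ullrich and Vyb\'iral~\cite{UV} gave deterministic constructions whose size has the optimal order in $d$ and whose running time is polynomial in $d$, though super-exponential in $1/\eps$. They expressed the hope for similar progress on the discrepancy.

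\begin{remark}\label{rem:prg}
The closest earlier results come from the theory of pseudorandomness. After rounding to a grid, an anchored box is a combinatorial rectangle, so the generators of~\cite{EGLNV,ASWZ,Lu,GMRTV,GY} yield deterministic point sets with small discrepancy. The best combination known to us is a reduction of Lu~\cite{Lu} followed by the generator of~\cite{GMRTV,GY}, see~\cite[Corollary~2.8]{CHL}. It gives $d^{C}\eps^{-O(\log\log(1/\eps))}$ points, with an unspecified constant $C$. So a running time polynomial in $d$ was available for fixed $\eps$, but not together with the size $O(d)$.
\end{remark}

Here we construct sets whose size is linear in $d$, without any logarithmic factor in $d$. Our first result, obtained by Algorithm~1 in Section~\ref{sec:constr}, is within a factor $O(\eps^{-1}\log^4(1/\eps))$ of the probabilistic bound.

\medskip\noindent
{\bf Theorem~\ref{thm:main1}.}
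{\it There is an absolute constant $C$ such that, for all $d\in\N$ and $\eps\in(0,\frac14]$, Algorithm~1 constructs a point set $P\subset[0,1)^d$ with $D^*(P)\le\eps$ and
\[
\#P\;\le\;C\,d\,\frac{\log^4(1/\eps)}{\eps^3}.
\]
Its running time is at most $(d/\eps)^C+\exp\bigl(C\eps^{-1}\log^4(1/\eps)\bigr)$.}
\medskip

The exponential term comes from a precomputation that serves all dimensions at once. Algorithm~2 avoids it, at the cost of more points.

\medskip\noindent
{\bf Theorem~\ref{thm:main2}.}
{\it There is an absolute constant $C$ such that, for all $d\in\N$ and $\eps\in(0,\frac14]$, Algorithm~2 constructs a point set $P\subset[0,1)^d$ with $D^*(P)\le\eps$ and
\[
\#P\;\le\;d\cdot\eps^{-C\log\log(1/\eps)}.
\]
Its running time is polynomial in the right-hand side.}
\medskip

It follows that for every $N\ge16d$ one can compute, in time polynomial in $N$, a set of $N$ points with star discrepancy at most $C(d/N)^{c/\log\log(N/d)}$, see Corollary~\ref{cor:N}. This tends to zero whenever $N/d\to\infty$, and by~\eqref{eq:known} no weaker condition suffices for any point sets.

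Two things are not achieved here: we do not reach the power $\eps^{-2}$ of~\eqref{eq:known}, and neither algorithm is polynomial in both $d$ and $1/\eps$.

Both theorems follow from one reduction, Theorem~\ref{thm:transfer}. It turns a good point set in a dimension depending only on $\eps$ into a good point set in dimension $d$, and multiplies the number of points by at most $4d$. We start from the classical representation of a uniform random point as the coordinatewise maximum of a Poisson process on the coordinate axes~\cite{BR}. Boxes probe this process on about $\log d$ different scales, and treating the scales one by one would cost a logarithmic factor. In Section~\ref{sec:atoms} we use lossless expanders to compress all but $O(\log(1/\eps))$ scales into a single one. In Section~\ref{sec:transfer} we distribute what remains among $d$ small groups along spectral expanders. This distribution is exactly unbiased, so its error is of second order. This is what leads to the exponent $3$.

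The general plan of reducing the dimension and then solving a small problem by exhaustive search is that of~\cite{NSS,UV}. The idea of placing copies of one small object on the vertices of an expander goes back to Tanner~\cite{Ta}.

Throughout, $\log$ is the binary logarithm and $[n]=\{1,\dots,n\}$. Powers of two may have negative exponents. The letters $c,C$ denote positive absolute constants that may change from line to line. Running times count bit operations.

\section{Basics from Pseudorandomness}\label{sec:basics}

This section collects the three tools that replace random choices.

\subsection{Pairwise independence}\label{subsec:pair}

Let $n,m\in\N$, with $m$ a power of two. One can compute in time polynomial in $mn$ a list of at most $(2mn)^2$ vectors in $[m]^n$ such that the coordinates of a random member are uniform and pairwise independent. Indeed, take the smallest field $\F$ of characteristic two with at least $\max(m,n,2)$ elements and fix distinct $\gamma_1,\dots,\gamma_n\in\F$. For $(\alpha,\beta)\in\F^2$, keep the first $\log m$ bits of each $\alpha+\beta\gamma_j$. Comparing the coordinates with thresholds gives pairwise independent bits with any prescribed expectations in $\{0,\frac1m,\dots,1\}$.

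\subsection{Selecting few vectors}

The next lemma is the upper barrier argument of Batson, Spielman and Srivastava~\cite{BSS}. We include the proof because we need equal weights. We write $A\preceq B$ if $B-A$ is positive semidefinite, and $A\prec B$ if it is positive definite.

\begin{lemma}\label{lem:bss}
Let $\mathcal V$ be a finite list of vectors in $\mathbb Q^s$, and let $H$ be the average of $vv^T$ over $v\in\mathcal V$. Given $N\in\N$ and a rational $\eta>0$, one can select $v_1,\dots,v_N\in\mathcal V$, repetitions allowed, such that
\[
\frac1N\sum_{j=1}^N v_jv_j^T\;\preceq\;(1+\eta)\Bigl(1+\frac{s}{\eta N}\Bigr)H .
\]
The time needed is polynomial in $N$ and in the length of the input.
\end{lemma}

\begin{proof}
All $v\in\mathcal V$ lie in the range of $H$. We pass to this subspace, which we may assume to be nonzero, and choose coordinates in which $H=I$. Put $\Phi_u(A)=\tr(uI-A)^{-1}$ and $\delta=1+\eta$. We maintain a matrix $A$ and a number $u$ with
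\begin{equation}\label{eq:inv}
A\prec uI\qquad\text{and}\qquad\Phi_u(A)\le\eta/\delta .
\end{equation}
This holds for $A=0$ and $u=s\delta/\eta$. Given~\eqref{eq:inv}, let $B=((u+\delta)I-A)^{-1}$. Then
\[
g:=\Phi_u(A)-\tr B=\delta\tr\bigl(B(uI-A)^{-1}\bigr)\ge\delta\tr B^2>0 .
\]
The average of $v^TB^2v/g+v^TBv$ over $\mathcal V$ equals $\tr B^2/g+\tr B<1/\delta+\eta/\delta=1$. Take a vector $v$ for which this expression is less than $1$. Since $v^TBv<1$, we have $A+vv^T\prec(u+\delta)I$. By the Sherman--Morrison formula,
\[
\Phi_{u+\delta}(A+vv^T)=\tr B+\frac{v^TB^2v}{1-v^TBv}\le\tr B+g=\Phi_u(A).
\]
So~\eqref{eq:inv} holds for $A+vv^T$ and $u+\delta$. After $N$ steps we have $A\prec\delta(N+s/\eta)I$, which is the claim.

In a rational basis of the range of $H$, condition~\eqref{eq:inv} reads $A\prec uH$ and $\tr(H(uH-A)^{-1})\le\eta/\delta$. It can be tested exactly, in polynomial time, for every candidate $v$.
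\end{proof}

As a first application we obtain the spectral expanders that we need. Here $\one$ is the all-ones vector and $\|\cdot\|$ is the spectral norm.

\begin{lemma}\label{lem:graph}
Let $d,t\in\N$, with $d$ a power of two. In time polynomial in $dt$ one can compute a $d\times d$ matrix $G$ of nonnegative integers whose columns all sum to $t$, and such that $\|G-\frac td\one\one^T\|\le2\sqrt t$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_t\in[d]$ be uniform and pairwise independent, and put $v=e_{y_1}+\dots+e_{y_t}-\frac td\one$. Then $\E\,vv^T=t(\frac1dI-\frac1{d^2}\one\one^T)\preceq\frac tdI$. Lemma~\ref{lem:bss} with $N=s=d$ and $\eta=1$ gives $v_1,\dots,v_d$ with $\sum_iv_iv_i^T\preceq4tI$. Let $G$ have the columns $v_i+\frac td\one$.
\end{proof}

\subsection{Lossless expanders}

\begin{definition}[Lossless expanders]
A map $\Gamma\colon[N]\times[D]\to[M]$ is \emph{$(K,\tau)$-lossless} if $\#\Gamma(S\times[D])\ge(1-\tau)D\,\#S$ for every $S\subset[N]$ with $\#S\le K$.
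\end{definition}

We quote two results. The first is the theorem of Guruswami, Umans and Vadhan, with their parameter $\alpha$ set to $1/100$.

\begin{theorem}[{\cite[Theorem~1.3]{GUV}}]\label{thm:guv}
For integers $2\le K\le N$ and $\tau\in(0,1)$ there is a $(K,\tau)$-lossless map $[N]\times[D]\to[M]$ such that $D$ is a power of two,
\[
D\le C\bigl(\tau^{-1}\log N\log K\bigr)^{101}
\qquad\text{and}\qquad M\le D^2K^{1.01}.
\]
It can be computed in time polynomial in $N$ and $1/\tau$.
\end{theorem}

The second is the Gabber--Galil bound for the Margulis graphs.

\begin{theorem}[{see \cite[Theorem~8.2]{HLW}}]\label{thm:margulis}
For every $a\in\N$ there are eight explicit affine permutations $\pi_1,\dots,\pi_8$ of $\mathbb Z_a^2$ such that the operator $f\mapsto\frac18\sum_jf\circ\pi_j$ has norm at most $5\sqrt2/8<8^{-1/20}$ on the functions with mean zero.
\end{theorem}

Theorem~\ref{thm:guv} gives no compression if $K$ is close to $N$, which is the case we need. Lossless expanders for this range were first built in~\cite{CRVW}. We give a short derivation of a version that suffices for us. It follows the pattern of~\cite{CRT,Go}, where a spectral expander routes the input to copies of a small lossless one.

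\begin{lemma}\label{lem:lossless}
There is an absolute constant $C_1$ with the following property. Let $d$ be a power of four, let $\tau\le\frac12$ be a power of two, and let $\tau^{-C_1}\le r\le d$. In time polynomial in $d$ one can compute a $(d/r,\tau)$-lossless map $\Gamma\colon[d]\times[D]\to[M]$ such that $D\le d$ is a power of two and $M\le d\,r^{-1/100}$.
\end{lemma}

\begin{proof}
Let $q=8^e$ be the largest power of eight with $q^4\le r$, and put
\[
k=4/\tau,\qquad h=k^2q^{1.9}.
\]
If $C_1$ is large, then $k\le q$ and $h\le q^2$. The number $d/q^2$ is a square, so Theorem~\ref{thm:margulis} applies to a set $V$ of this size. The words of length $e$ in the eight permutations give $q$ permutations $\pi_\sigma$ of $V$, which we index by $\sigma\in\F_q$. Their averaging operator $\Pi$ has norm at most $q^{-1/20}$ on the functions with mean zero.

Identify $[d]$ with $V\times\F_q^2$ and fix distinct $\gamma_1,\dots,\gamma_k\in\F_q$. For $x=(v,\alpha,\beta)$ put $c_j(x)=\pi_{\alpha+\beta\gamma_j}(v)$. Note that $j$, $c_j(x)$ and $(\alpha,\beta)$ determine $x$. Let $\Gamma_0\colon\F_q^2\times[D_0]\to[M_0]$ be the $(\lfloor h\rfloor,\tau/2)$-lossless map of Theorem~\ref{thm:guv}, and define
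\[
\Gamma\bigl(x,(j,y)\bigr)=\bigl(j,\;c_j(x),\;\Gamma_0((\alpha,\beta),y)\bigr),
\qquad j\in[k],\ y\in[D_0].
\]
Thus $D=kD_0$ and $M=k\,\#V\,M_0\le d\,q^{-0.081}k^{3.02}D_0^2$. For large $C_1$ we have
\[
D\le k^{3.02}D_0^2\le(C\tau^{-1}\log q)^{500}\le q^{0.03}.
\]
Hence $D\le d$ and $M\le d\,q^{-1/20}\le d\,r^{-1/100}$, where we used $q>r^{1/4}/8$.

Now let $\#S\le d/r$. Let $H_j$ be the set of all $w\in V$ such that $c_j(x)=w$ for more than $h$ elements $x\in S$. Then $\#H_j\le\#S/h$, and so $\#H_j/\#V\le q^2/r\le q^{-2}$. For $j\ne j'$ the map $(\alpha,\beta)\mapsto(\alpha+\beta\gamma_j,\alpha+\beta\gamma_{j'})$ is a bijection of $\F_q^2$. Therefore
\begin{align*}
\#\{x\colon c_j(x)\in H_j,\ c_{j'}(x)\in H_{j'}\}
&=q^2\langle\Pi\one_{H_j},\Pi\one_{H_{j'}}\rangle\\
&\le q^2\,\frac{\#S}{h}\bigl(q^{-2}+q^{-1/10}\bigr)\le\frac{2\,\#S}{k^2}.
\end{align*}
Let $\nu(x)$ be the number of $j$ with $c_j(x)\in H_j$. Since $\nu\le1+\binom\nu2$ for all integers $\nu\ge0$,
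\[
\sum_{x\in S}\nu(x)\le\#S+\binom k2\frac{2\,\#S}{k^2}\le2\,\#S .
\]
So at least $(k-2)\#S$ pairs $(x,j)\in S\times[k]$ satisfy $c_j(x)\notin H_j$. Sort these pairs by the value of $(j,c_j(x))$. Each class has at most $h$ members, and they have distinct $(\alpha,\beta)$. Different classes have disjoint images under $\Gamma$. Hence
\[
\#\Gamma(S\times[D])\ge(1-\tau/2)D_0(k-2)\,\#S=(1-\tau/2)^2D\,\#S\ge(1-\tau)D\,\#S.\qedhere
\]
\end{proof}

\section{Discretization of the volume}\label{sec:atoms}

In this section $d$ is a power of four, $\ell\ge4$ is an integer, and
\[
\tau:=2^{-\ell},\qquad R:=2^{\ell}.
\]

\subsection{The setting}

We work in logarithmic coordinates. For $b\in(0,1]^d$ put $a_i=-\ln b_i$ and $|a|=a_1+\dots+a_d$, so that $[0,b)$ has volume $e^{-|a|}$.

\begin{definition}[Atoms]
An \emph{atom} is a vector $z\in(0,\infty]^d$. We say that $a\in[0,\infty)^d$ \emph{hits} $z$ if $z_i\le a_i$ for some $i$.
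\end{definition}

The point $e^{-z}=(e^{-z_1},\dots,e^{-z_d})$ lies in $[0,1)^d$, and it lies in $[0,b)$ if and only if $a$ does not hit $z$. The coordinatewise minimum of a family of atoms is hit if and only if some member is hit. The minimum of the empty family is $(\infty,\dots,\infty)$.

To explain the plan, suppose that finitely many atoms carry small rates, and that for every $a$ the atoms hit by $a$ have total rate close to $|a|$. Select each atom independently, with probability equal to its rate, and let $Z$ be the minimum of the selected atoms. Then $a$ misses $Z$ with probability close to $e^{-|a|}$, so $e^{-Z}$ is almost uniformly distributed. We look for such a system whose size is linear in $d$. Small boxes will be handled by monotonicity, so we assume for the rest of this section that
\[
|a|\le\ell .
\]

We divide $(0,\infty)$ into the \emph{layers} $I_0=(0,1/d]$ and $I_u=(2^{u-1}/d,\,2^u/d]$ for $u\ge1$. Their lengths are
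\[
\rho_0=1/d,\qquad\rho_u=2^{u-1}/d\quad(u\ge1).
\]
We cut $I_u$ into $R$ cells of equal length, denote by $\theta_{u,k}$ the right endpoint of the $k$-th cell, and put
\[
S_{u,k}:=\{i\in[d]\colon\theta_{u,k}\le a_i\}.
\]
The cells contained in $(0,a_i]$ cover this interval up to a length of at most $\tau(a_i+1/d)$. Summing over $i$ gives
\begin{equation}\label{eq:grid}
0\;\le\;|a|-\sum_{u\ge0}\sum_{k=1}^R\tau\rho_u\,\#S_{u,k}\;\le\;\tau(\ell+1).
\end{equation}
One atom for each coordinate and each cell would thus work, but there are about $\log d$ relevant layers.

\subsection{Compressing the upper layers}

In a high layer the sets $S_{u,k}$ are small. Indeed, for $u\ge1$ we have $\theta_{u,k}>\rho_u$, and hence
\begin{equation}\label{eq:sparse}
\#S_{u,k}\le\ell/\rho_u=d/r_u,\qquad\text{where}\quad r_u:=2^{u-1}/\ell .
\end{equation}
Moreover, $S_{u,k}$ is empty if $\rho_u\ge\ell$, that is, if $r_u\ge d$. We set $J:=C_2\ell$, where the absolute constant $C_2\in\N$ is so large that, for all $\ell\ge4$,
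\begin{equation}\label{eq:J}
r_{J+1}\ge\tau^{-C_1}\qquad\text{and}\qquad R\sum_{u>J}r_u^{-1/100}\le\tau^4 .
\end{equation}
The layers above $J$ contribute
\[
A^+:=\sum_{u>J}\sum_{k=1}^R\tau\rho_u\,\#S_{u,k}\;\le\;|a|\;\le\;\ell
\]
to the sum in~\eqref{eq:grid}.

\begin{lemma}\label{lem:compress}
In time polynomial in $d$ and $R$ one can compute a list $\cW$ of at most $\tau^4d$ atoms, together with rates $\lambda_w\in[\tau/d^2,1]$ that are powers of two, such that for every $a$ with $|a|\le\ell$,
\[
(1-\tau)A^+\;\le\sum_{w\in\cW\colon a\text{ hits }w}\lambda_w\;\le\;A^+ .
\]
\end{lemma}

\begin{proof}
For each $u>J$ with $\rho_u<\ell$, let $\Gamma_u\colon[d]\times[D_u]\to[M_u]$ be the $(d/r_u,\tau)$-lossless map of Lemma~\ref{lem:lossless}. For every $k\in[R]$ and $j\in[M_u]$ we put one atom into $\cW$. Its $i$-th coordinate is $\theta_{u,k}$ if $j\in\Gamma_u(\{i\}\times[D_u])$, and $\infty$ otherwise. Its rate is $\tau\rho_u/D_u$, which lies between $\tau/d^2$ and $\tau\ell\le1$. By~\eqref{eq:J}, there are at most $\tau^4d$ atoms in total.

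The atom belonging to $(u,k,j)$ is hit if and only if $j\in\Gamma_u(S_{u,k}\times[D_u])$. By~\eqref{eq:sparse}, the number of such $j$ lies between $(1-\tau)D_u\#S_{u,k}$ and $D_u\#S_{u,k}$. Multiply by the rate and sum over $u$ and $k$.
\end{proof}

\subsection{Merging the upper layers}

The list $\cW$ is short, but its rates are of very different sizes. We replace it by $d$ atoms of equal rate.

\begin{lemma}\label{lem:merge}
In time polynomial in $d$ and $R$ one can compute atoms $\zeta_1,\dots,\zeta_d$ such that, for every $a$ with $|a|\le\ell$,
\[
\Bigl|\frac{\#\{i\colon a\text{ hits }\zeta_i\}}{\tau d}-A^+\Bigr|\le\tau(\ell^2+\ell+4).
\]
\end{lemma}

\begin{proof}
If $\cW$ is empty, then $A^+=0$ and we take $\zeta_i=(\infty,\dots,\infty)$. Otherwise, let $\xi=(\xi_w)_{w\in\cW}$ be pairwise independent bits with $\E\xi_w=\tau\lambda_w$, as in Section~\ref{subsec:pair}. We apply Lemma~\ref{lem:bss} to the vectors $(1,\xi)$, with $N=d$, $\eta=\tau^2$ and $s=\#\cW+1\le2\tau^4d$. Since $(1+\tau^2)(1+2\tau^2)\le1+4\tau^2$, we obtain samples $\xi^1,\dots,\xi^d$ with
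\begin{equation}\label{eq:affine}
\frac1d\sum_{i=1}^d\psi(\xi^i)^2\le(1+4\tau^2)\,\E\,\psi(\xi)^2
\qquad\text{for every affine function }\psi .
\end{equation}
Let $\zeta_i$ be the minimum of the atoms $w$ with $\xi^i_w=1$.

Fix $a$, and let $Y(\xi)$ be the sum of $\xi_w$ over the atoms $w$ that are hit. Put $\mu=\E Y$. Lemma~\ref{lem:compress} gives $|\mu/\tau-A^+|\le\tau\ell$ and $\mu\le\tau\ell\le\frac14$. By pairwise independence,
\[
\E Y^2\le\mu+\mu^2\le1,\qquad\E(1-Y)^2\le1-\mu+\mu^2\le1 .
\]
The atom $\zeta_i$ is hit if and only if the integer $Y(\xi^i)$ is nonzero. Let $f$ be the fraction of $i$ for which this happens. Using~\eqref{eq:affine} with $\psi=Y$ and with $\psi=1-Y$, we get
\[
f\le\mu+\mu^2+4\tau^2\qquad\text{and}\qquad1-f\le1-\mu+\mu^2+4\tau^2 .
\]
Thus $|f-\mu|\le\tau^2(\ell^2+4)$, and the claim follows on dividing by $\tau$.
\end{proof}

We treat the atoms $\zeta_i$ as one more layer, denoted by $*$, and set
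\[
\cU:=\{0,1,\dots,J\}\cup\{*\},\qquad\rho_*:=R/d .
\]
The outcome of this section is the following.

\begin{proposition}\label{prop:atoms}
In time polynomial in $d$ and $R$ one can compute atoms $z(u,i,k)$, for $u\in\cU$, $i\in[d]$ and $k\in[R]$, with the following property. For every $a$ with $|a|\le\ell$ there are integers $\kappa_u(i)\in\{0,\dots,R\}$ such that
\begin{enumerate}[(i)]
\item $a$ hits $z(u,i,k)$ if and only if $k\le\kappa_u(i)$;
\item the number $\widetilde A:=\sum_{u\in\cU}\sum_{i=1}^d\rho_u\,\kappa_u(i)/R$ satisfies $\bigl|\widetilde A-|a|\bigr|\le3\ell^2\tau$;
\item $\sum_{u\in\cU}\rho_u\,\#\{i\colon\kappa_u(i)>0\}\le4\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\le u\le J$, let $z(u,i,k)$ have $\theta_{u,k}$ as its $i$-th coordinate and $\infty$ elsewhere. Let $z(*,i,k)=\zeta_i$ for all $k$. Then (i) holds, with $\kappa_*(i)\in\{0,R\}$.

The layers $u\le J$ contribute to $\widetilde A$ exactly their terms in~\eqref{eq:grid}. The layer $*$ contributes $\#\{i\colon a\text{ hits }\zeta_i\}/(\tau d)$. By~\eqref{eq:grid} and Lemma~\ref{lem:merge}, the error in (ii) is at most $\tau(\ell^2+2\ell+5)\le3\ell^2\tau$.

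If $u\le J$ and $\kappa_u(i)>0$, then $I_u\subset(0,\max(2a_i,1/d)]$. So these layers contribute at most $2\ell+1$ to the sum in (iii). The layer $*$ contributes at most $\ell+\tau(\ell^2+\ell+4)\le\ell+2$. The total is at most $3\ell+3\le4\ell$.
\end{proof}

\section{Reduction to a dimension depending only on $\eps$}\label{sec:transfer}

From now on we assume that $\eps\le\frac14$ is a power of two. Decreasing $\eps$ to such a value changes only the constants in our results.

\subsection{The small problem}

Let $\ell\ge4$ be the smallest integer with $\ell^22^{-\ell}\le\eps/100$. Let $\tau,R,J,\cU$ be as in Section~\ref{sec:atoms}, and put $U:=\#\cU=J+2$. Let $p$ be the largest power of two with
\begin{equation}\label{eq:p}
p\,U\ell\le\eps/200 .
\end{equation}
We define the integers
\begin{equation}\label{eq:param}
t_u:=\frac{d\rho_u}{p}\quad(u\in\cU),\qquad
n:=R\sum_{u\in\cU}t_u,\qquad m:=\frac Rp,\qquad F:=\frac{5\ell}{p}.
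\end{equation}None of them depends on $d$, because $d\rho_u$ does not. Since $\ell$ and $U$ are $O(\log(1/\eps))$, we have
\begin{equation}\label{eq:sizes}
n,m\le\eps^{-C}\qquad\text{and}\qquad F\le C\eps^{-1}\log^3(1/\eps).
\end{equation}

\begin{definition}[Templates]
A point set $Q\subset\{0,\frac1m,\dots,\frac{m-1}m\}^n$ is an \emph{$\eps$-template} if $|\Delta_Q(\beta)|\le\eps/2$ for every $\beta\in\{\frac1m,\dots,1\}^n$ with at most $F$ coordinates different from $1$.
\end{definition}

\subsection{From templates to high-dimensional sets}

Call a pair $(u,i)\in\cU\times[d]$ a \emph{chain}; it stands for the atoms $z(u,i,1),\dots,z(u,i,R)$. We distribute $t_u$ copies of each chain among $d$ groups. Within a group, the template decides which copies contribute an atom, and which atom they contribute.

\vskip.4cm
\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\bf Transfer procedure} (input: $d$, $\eps$ and an $\eps$-template $Q$)
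\begin{enumerate}
\item Increase $d$ to the nearest power of four, and compute the atoms $z(u,i,k)$ of Proposition~\ref{prop:atoms}.
\item For $u\in\cU$, compute the matrix $G_u$ of Lemma~\ref{lem:graph} with $t=t_u$.
\item For $y\in[d]$, form a list $(u_1,i_1),\dots,(u_{n_y},i_{n_y})$, the \emph{group} $y$, in which each chain $(u,i)$ occurs $G_u(y,i)$ times.
\item For $y\in[d]$ and $\omega\in Q$, put $k_s=\lceil m(1-\omega_s)\rceil$. Let $Z(y,\omega)$ be the minimum of the atoms $z(u_s,i_s,k_s)$ over all $s\le\min(n_y,n)$ with $k_s\le R$.
\item Round each coordinate of each point $e^{-Z(y,\omega)}$ down, by at most $\eps/(10d)$, to a nonnegative dyadic rational. Delete the coordinates added in step (1) and output the points.
\end{enumerate}
\end{minipage}}
\vskip.4cm

\begin{theorem}\label{thm:transfer}
For every $d\in\N$ and every $\eps$-template $Q$, the transfer procedure outputs a point set $P\subset[0,1)^d$ with
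\[
D^*(P)\le\eps\qquad\text{and}\qquad\#P\le4d\,\#Q .
\]
Its running time is polynomial in $d$, $1/\eps$ and $\#Q$.
\end{theorem}

\begin{proof}
The bounds on the size and on the running time are clear from~\eqref{eq:sizes}, Proposition~\ref{prop:atoms} and Lemma~\ref{lem:graph}. Deleting coordinates does not increase the star discrepancy, so we assume that $d$ is a power of four. Let $P_0$ be the set of the points $e^{-Z(y,\omega)}$ before rounding. We write $\E_y$ for the average over $y\in[d]$.

Fix $b\in(0,1]^d$, and suppose first that $|a|\le\ell$. Let $\kappa_u(i)$ and $\widetilde A$ be as in Proposition~\ref{prop:atoms}.

\smallskip
\emph{Step 1: the groups are balanced.}
Consider vectors $\phi_u\in[0,1]^d$, $u\in\cU$, with $\phi_u(i)=0$ whenever $\kappa_u(i)=0$, and put
\[
X^\phi_y:=p\sum_{s=1}^{n_y}\phi_{u_s}(i_s)=p\sum_{u\in\cU}(G_u\phi_u)_y .
\]
The columns of $G_u$ sum to $t_u=d\rho_u/p$. Hence, by property (iii),
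\begin{equation}\label{eq:mean}
\E_yX^\phi_y=\sum_{u\in\cU}\sum_{i=1}^d\rho_u\phi_u(i)\le4\ell .
\end{equation}
With $G_u^\circ=G_u-\frac{t_u}d\one\one^T$, the deviation of $X^\phi$ from its mean is the vector $p\sum_uG_u^\circ\phi_u$. The Cauchy--Schwarz inequality, Lemma~\ref{lem:graph}, property (iii) and~\eqref{eq:p} give
\begin{equation}\label{eq:var}
\begin{split}
\operatorname{Var}_yX_y^\phi
&\le\frac{p^2U}{d}\sum_{u\in\cU}4t_u\|\phi_u\|_2^2
=4pU\sum_{u\in\cU}\rho_u\|\phi_u\|_2^2\\
&\le16\,pU\ell\le0.08\,\eps .
\end{split}
\end{equation}

\smallskip
\emph{Step 2: almost all groups are good.}
Call a group $y$ \emph{good} if $n_y\le n$ and if $\kappa_{u_s}(i_s)>0$ for at most $F$ indices $s$. Since $\E_yn_y=\sum_ut_u=\tau n$, the first condition fails for a fraction at most $\tau\le0.01\eps$ of the groups.

For the second condition, let $\phi_u$ be the indicator of $\{i\colon\kappa_u(i)>0\}$. The condition fails exactly if $X_y^\phi>pF=5\ell$. By~\eqref{eq:mean}, \eqref{eq:var} and Chebyshev's inequality, this happens for a fraction at most $0.08\eps$ of the groups. So the fraction of groups that are not good is at most $0.09\eps$.

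\smallskip
\emph{Step 3: the template handles each good group.}
For every group $y$ put
\[
V_y:=\prod_{s=1}^{n_y}\Bigl(1-\frac{\kappa_{u_s}(i_s)}{m}\Bigr)\in[0,1].
\]
Let $y$ be good. By property (i), the atom $Z(y,\omega)$ is not hit if and only if $k_s>\kappa_{u_s}(i_s)$ for all $s\le n_y$. This means that $\omega\in[0,\beta)$, where $\beta_s=1-\kappa_{u_s}(i_s)/m$ for $s\le n_y$ and $\beta_s=1$ otherwise. This box has volume $V_y$, and it is one of the boxes in the definition of a template. So the fraction of $\omega\in Q$ with $e^{-Z(y,\omega)}\in[0,b)$ is within $\eps/2$ of $V_y$. Together with Step~2,
\begin{equation}\label{eq:step3}
\Bigl|\frac{\#(P_0\cap[0,b))}{\#P_0}-\E_yV_y\Bigr|\le0.59\,\eps .
\end{equation}

\smallskip
\emph{Step 4: averaging over the groups.}
Now take $\phi_u=\kappa_u/R$ and write $X_y=X_y^\phi$. Then $V_y=\prod_s(1-p\phi_{u_s}(i_s))$, and $\E_yX_y=\widetilde A$ exactly, by~\eqref{eq:mean}. Since $|1-x-e^{-x}|\le x^2$ for $x\in[0,1]$,
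\[
\E_y|V_y-e^{-X_y}|\le p\,\E_yX_y\le4p\ell\le0.02\,\eps .
\]
We expand $x\mapsto e^{-x}$ at $\widetilde A$. The linear term averages to zero, and the second derivative is at most $1$ on $[0,\infty)$. So by~\eqref{eq:var},
\[
\bigl|\E_ye^{-X_y}-e^{-\widetilde A}\bigr|\le\tfrac12\operatorname{Var}_yX_y\le0.04\,\eps .
\]
Finally, property (ii) gives $|e^{-\widetilde A}-e^{-|a|}|\le3\ell^2\tau\le0.03\eps$. Adding these three bounds to~\eqref{eq:step3}, we obtain $|\Delta_{P_0}(b)|\le0.68\eps$.

\smallskip
\emph{Step 5: small boxes and rounding.}
If $|a|>\ell$, then $[0,b)$ is contained in the box belonging to $\ell a/|a|$, which has volume $e^{-\ell}\le0.01\eps$. Hence both the volume of $[0,b)$ and the fraction of $P_0$ in it lie in $[0,0.69\eps]$. If some $b_i=0$, both are zero. Thus $D^*(P_0)\le0.69\eps$.

The number of rounded points in $[0,b)$ lies between the numbers of points of $P_0$ in $[0,b)$ and in $[0,b')$, where $b'_i=\min(b_i+\eps/(10d),1)$. The volumes of these boxes differ by at most $0.1\eps$. Therefore $D^*(P)\le0.79\eps$.
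\end{proof}

\section{The two constructions}\label{sec:constr}

It remains to produce templates, a task in which $d$ no longer appears.

\subsection{Templates by conditional expectations}

A template has to be accurate on comparatively few boxes, so we can use the standard method of conditional expectations~\cite{Ra}, as was done for the discrepancy in~\cite{DGS}.

\begin{lemma}\label{lem:template}
An $\eps$-template with at most $C\eps^{-3}\log^4(1/\eps)$ points can be computed in time $\exp\bigl(C\eps^{-1}\log^4(1/\eps)\bigr)$.
\end{lemma}

\begin{proof}
The number of corners $\beta$ in the definition of a template is at most $T:=(nm+1)^F$. By~\eqref{eq:sizes}, $\log T\le C\eps^{-1}\log^4(1/\eps)$. Let $\eta=\eps/4$ and $N_0=\lceil\eta^{-2}\log(2T)\rceil$. Let $\omega^1,\dots,\omega^{N_0}$ be independent and uniform in $\{0,\frac1m,\dots,\frac{m-1}m\}^n$, and consider
\[
\Psi=\sum_\beta\sum_{\sigma=\pm1}\prod_{j=1}^{N_0}
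\Bigl(1+\sigma\eta\Bigl(\one_{[0,\beta)}(\omega^j)-\prod_{s=1}^n\beta_s\Bigr)\Bigr).
\]
Every factor is positive and has expectation $1$, so $\E\Psi\le2T$. We fix the $nN_0$ coordinates one after another, each time choosing a value that does not increase the conditional expectation of $\Psi$. These conditional expectations are explicit sums of products of rational numbers, and can be evaluated exactly in time polynomial in $T$ and $N_0$.

For the resulting set $Q$, each of the products in $\Psi$ is at most $2T$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$, we get
\[
\eta N_0|\Delta_Q(\beta)|\le\ln(2T)+\eta^2N_0\le2\eta^2N_0 ,
\]
that is, $|\Delta_Q(\beta)|\le\eps/2$.
\end{proof}

\vskip.2cm
\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\bf Algorithm 1}
\begin{enumerate}
\item Compute $n$, $m$ and $F$ from~\eqref{eq:param}.
\item Compute an $\eps$-template $Q$ as in Lemma~\ref{lem:template}.
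\item Apply the transfer procedure to $Q$.
\end{enumerate}
\end{minipage}}
\vskip.4cm

\begin{theorem}\label{thm:main1}
There is an absolute constant $C$ such that, for all $d\in\N$ and $\eps\in(0,\frac14]$, Algorithm~1 constructs a point set $P\subset[0,1)^d$ with $D^*(P)\le\eps$ and
\[
\#P\;\le\;C\,d\,\frac{\log^4(1/\eps)}{\eps^3}.
\]
Its running time is at most $(d/\eps)^C+\exp\bigl(C\eps^{-1}\log^4(1/\eps)\bigr)$.
\end{theorem}

\begin{proof}
Steps (1) and (2) do not involve $d$, and their cost is bounded in Lemma~\ref{lem:template}. Since $\#Q$ is polynomial in $1/\eps$, Theorem~\ref{thm:transfer} shows that step (3) takes time $(d/\eps)^C$. The same theorem gives the bounds on $D^*(P)$ and $\#P$.
\end{proof}

\subsection{Improving the running time in $\eps^{-1}$}

We can also take the template from the generator of Gopalan, Meka, Reingold, Trevisan and Vadhan~\cite{GMRTV}, in the version analyzed by Gopalan and Yehudayoff.

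\begin{theorem}[{\cite[Section~1.3]{GY}}]\label{thm:gy}
Let $n,m\ge4$, with $m$ a power of two, and let $\delta\in(0,\frac12]$. There is an explicit map $\mathcal G\colon\{0,1\}^r\to[m]^n$ with
\[
r=O\bigl((\log\log n+\log(m/\delta))\log\log(m/\delta)\bigr)
\]
such that, for all $S_1,\dots,S_n\subset[m]$ and uniformly random $x\in\{0,1\}^r$,
\[
\Bigl|\mathbb P\bigl(\mathcal G(x)\in S_1\times\dots\times S_n\bigr)-\prod_{s=1}^n\frac{\#S_s}{m}\Bigr|\le\delta .
\]
\end{theorem}

Explicitness means in particular that all values of $\mathcal G$ can be listed in time polynomial in $2^r$ and $n$.

\vskip.4cm
\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\bf Algorithm 2}
\begin{enumerate}
\item Compute $n$ and $m$ from~\eqref{eq:param}.
\item With $\mathcal G$ from Theorem~\ref{thm:gy} for $\delta=\eps/2$, let $Q$ be the list of the points $(\mathcal G(x)-\one)/m$, $x\in\{0,1\}^r$.
\item Apply the transfer procedure to $Q$.
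\end{enumerate}
\end{minipage}}
\vskip.4cm

\begin{theorem}\label{thm:main2}
There is an absolute constant $C$ such that, for all $d\in\N$ and $\eps\in(0,\frac14]$, Algorithm~2 constructs a point set $P\subset[0,1)^d$ with $D^*(P)\le\eps$ and
\[
\#P\;\le\;d\cdot\eps^{-C\log\log(1/\eps)}.
\]
Its running time is polynomial in the right-hand side.
\end{theorem}

\begin{proof}
Taking $S_s=[m\beta_s]$ in Theorem~\ref{thm:gy} shows that $Q$ is an $\eps$-template. By~\eqref{eq:sizes}, it has $2^r$ points with $r=O(\log(1/\eps)\log\log(1/\eps))$. Now apply Theorem~\ref{thm:transfer}.
\end{proof}

In terms of the number of points, this reads as follows.

\begin{corollary}\label{cor:N}
There are absolute constants $c,C>0$ such that, for all $d\in\N$ and $N\ge16d$, one can compute in time polynomial in $N$ a set $P\subset[0,1)^d$ of exactly $N$ points with
\[
D^*(P)\le C\Bigl(\frac dN\Bigr)^{c/\log\log(N/d)} .
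\]
\end{corollary}

\begin{proof}
Put $x=N/d$ and $j=\lfloor c\log x/\log\log x\rfloor$. If $j<2$, any point set satisfies the bound with $C=4$. Otherwise, apply Theorem~\ref{thm:main2} with $\eps=2^{-j}$. If $c$ is small enough, it gives a set of $N'\le d\,2^{Cj\log j}\le d\sqrt x$ points, in time polynomial in $N$. Take $\lfloor N/N'\rfloor$ copies of this set and fill up with fewer than $N'$ arbitrary points. The result has star discrepancy at most $2^{-j}+N'/N\le2^{-j}+x^{-1/2}$.
\end{proof}

\begin{remark}
It remains open whether sets with $D^*(P)\le\eps$ can be constructed in time polynomial in both $d$ and $1/\eps$. By Theorem~\ref{thm:transfer}, it is enough to do so in the dimension $n\le\eps^{-C}$. Indeed, rounding the coordinates of a set with star discrepancy at most $\eps/2$ down to multiples of $1/m$ gives an $\eps$-template. Hence any fully polynomial construction, whatever its power of $d$, would yield one with $d\,\eps^{-O(1)}$ points.

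It is also open whether the size $O(d/\eps^2)$ can be reached in time polynomial in $d$ for fixed $\eps$. In our proof, the extra factor $1/\eps$ arises because each chain must be spread over about $1/\eps$ groups to make the variance in~\eqref{eq:var} small.
\end{remark}

\end{document}
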